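\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the $L^p$ Bernstein Inequalities for RBF Approximation on $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. P. Ward showed that a radial basis function (RBF) network $g$ on $\R^d$, with a kernel of order $\beta$ and centers of separation radius $q$, satisfies $\norm{g}_{L^{k,p}}\leq Cq^{-k}\norm{g}_{L^p}$ for $1\leq p\leq\infty$ and $0\leq k<\beta-d$. We give a short elementary proof that treats all $p$ at once. It rests on the observation that, above the frequency $1/q$, the norms of the dyadic pieces of $g$ are comparable to a geometric sequence. The proof covers the larger range $0\leq k<\beta-d+d/p$, whose upper limit cannot be raised. The corresponding inverse theorem follows.
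\end{abstract}

\section{Introduction}
Direct theorems in approximation theory turn smoothness into a rate of convergence, and inverse theorems recover smoothness from the rate. The substantial step toward an inverse theorem is normally a Bernstein inequality, which controls the derivatives of an approximant by its size. The model is the bound $\norm{T'}_{L^p}\leq n\norm{T}_{L^p}$ for trigonometric polynomials of degree $n$.

For RBFs whose Fourier transforms decay algebraically, Narcowich, Ward, and Wendland obtained such inequalities in $L^2(\R^d)$, \cite{r:nww}. The range $1\leq p\leq\infty$ was treated on spheres by Mhaskar, Narcowich, Prestin, and Ward, \cite{r:mnpw}, on manifolds by Mhaskar, \cite{r:eignets}, and on $\R^d$ by J. P. Ward, \cite{r:ward}. Localized Lagrange functions later gave estimates on bounded regions for Mat\'ern kernels and surface splines, \cite{r:hnrw}. For $p=2$ there are two recent arguments close in spirit to ours. Mirzaei, \cite{r:mirzaei}, uses frame bounds for separated exponentials on $\R^d$, and Liu, Mao, and Xu, \cite{r:lmx}, split a ReLU$^k$ network on the sphere into dyadic frequency bands with diagonally dominant matrices.

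Our subject is the main result of \cite{r:ward}, Theorem 4.1 there. It concerns the space $S_X(\Phi)$ of integrable functions of the form
\begin{equation}\label{eq:g}
 g=\sum_{\xi\in Y}a_\xi\Phi(\cdot-\xi),\qquad Y\subset X\ \text{finite},
\end{equation}
and it bounds $\norm{g}_{L^{k,p}}$ by $Cq_X^{-k}\norm{g}_{L^p}$ when $\Phi$ is admissible of order $\beta$ and $k<\beta-d$. Theorem \ref{thm:BI} below proves this under the same hypotheses on $\Phi$ and $X$, and for all $0\leq k<\beta-d+d/p$. Apart from basic properties of the Fourier transform, the proof uses only Plancherel's theorem and the inequalities of H\"older and Young.

We also derive the inverse theorem, \cite[Theorem 4.2]{r:ward}, in the larger range. Its proof in \cite{r:ward} tacitly takes consecutive fill distances to be comparable. We make this a hypothesis, and we show in the appendix that the statement is false without it.

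\subsection{Strategy}
The proof in \cite{r:ward}, which follows \cite{r:mnpw}, consists of three separate estimates. The coefficients of $g$ are bounded by inverting a diagonally dominant interpolation matrix and applying a Marcinkiewicz--Zygmund inequality. A Bernstein inequality is then proved for a band-limited approximant, and finally the error of that approximant is bounded. These steps require oscillatory integrals of Bessel functions, a packing estimate, and three applications of the Riesz--Thorin theorem.

We replace all of this with one equivalence. Write $g=\Phi*\mu$, where $\mu=\sum_{\xi\in Y}a_\xi\delta_\xi$, and let $g_j$ and $\mu_j$ be the parts of $g$ and $\mu$ at frequencies of size $2^j$. Once $2^jq_X$ exceeds a fixed constant,
\begin{equation}\label{eq:plan}
 \norm{g_j}_{L^p}\asymp 2^{-j\beta}\norm{\mu_j}_{L^p}\asymp 2^{-j(\beta-d+d/p)}\norm{a}_{\ell_p}.
\end{equation}
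The first comparison does not involve the geometry of $X$. It says that on a single annulus $\widehat\Phi$ acts like the constant $2^{-j\beta}$. The second does not involve $\Phi$. It holds because $\mu_j$ is a sum of almost disjoint bumps, and it follows from the triangle inequality. By \eqref{eq:plan}, the high-frequency pieces of $g$ decay geometrically from the first one, whose norm is at most $C\norm{g}_{L^p}$. Summing them proves the theorem.

From \cite{r:mnpw,r:ward} we keep the ideas of using $\norm{a}_{\ell_p}$ as an intermediary and of filtering out the low frequencies of $\Phi$. The decomposition is that of Littlewood and Paley, and our two lemmas use familiar devices, which are credited where they appear. What we contribute is the reduction of the theorem to these lemmas.

\subsection{Notation and Formulas}
The separation radius and the fill distance of $X\subset\R^d$ are
\begin{equation*}
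 q_X=\tfrac12\inf\{\abs{\xi-\xi'}:\xi,\xi'\in X,\ \xi\neq\xi'\},\qquad
 h_X=\sup_{x\in\R^d}\inf_{\xi\in X}\abs{x-\xi}.
\end{equation*}
Throughout, $1\leq p\leq\infty$ and $1/p+1/p'=1$. A constant $C$ without subscripts may depend on $d$, $\Phi$, and $k$, but not on $p$, $j$, $X$, $Y$, or $a$. We write $U\asymp V$ when $C^{-1}V\leq U\leq CV$.

We use the normalization $\widehat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$, so that $\widehat{f*u}=\widehat f\,\widehat u$. The operator $\Lambda^kf=((1+\abs{\cdot}^2)^{k/2}\widehat f\,)^\vee$ is continuous on the Schwartz class $\mathcal S$ and on the tempered distributions $\mathcal S'$. The Bessel-potential space $L^{k,p}$ consists of those $f\in\mathcal S'$ with $\Lambda^kf\in L^p$, and $\norm{f}_{L^{k,p}}=\|\Lambda^kf\|_{L^p}$. Since $L^p$ is complete,
\begin{equation}\label{eq:series}
 f=\sum_j f_j\ \text{ in }\mathcal S'\quad\Longrightarrow\quad
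 \norm{f}_{L^{k,p}}\leq\sum_j\norm{f_j}_{L^{k,p}},
\end{equation}
and $f\in L^{k,p}$ whenever the last sum is finite.

Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ for $\abs\omega\leq1$ and $0$ for $\abs\omega\geq2$. Define $K\in\mathcal S$ by $\widehat K(\omega)=\chi(\omega)-\chi(2\omega)$. Then $K(0)=(1-2^{-d})\chi^\vee(0)>0$, and $\widehat K$ is supported in the annulus $A=\{1/2\leq\abs\omega\leq2\}$. Put
\begin{equation*}
 K_0=\chi^\vee,\qquad K_j=2^{jd}K(2^j\cdot)\quad(j\geq1).
\end{equation*}
We have $\sum_{j=0}^N\widehat K_j=\chi(2^{-N}\cdot)$, and the norms $\norm{K_j}_{L^1}$ are bounded. Hence, for $f\in L^p$,
\begin{equation}\label{eq:LP}
 f=\sum_{j\geq0}K_j*f\ \text{ in }\mathcal S',\qquad \norm{K_j*f}_{L^p}\leq C\norm{f}_{L^p}.
\end{equation}
For $g$ as in \eqref{eq:g} we write
\begin{equation*}
 g_j=K_j*g,\qquad \mu_j=\sum_{\xi\in Y}a_\xi K_j(\cdot-\xi).
\end{equation*}

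\subsection{Radial Basis Functions}
As in \cite{r:ward}, a radial function $\Phi\in\mathcal S'$ is admissible of order $\beta>d$ if its (generalized) Fourier transform is given for $\abs\omega>1/2$ by
\begin{equation*}
 \widehat\Phi(\omega)=F(\abs\omega)(1+\abs\omega^2)^{-\beta/2},
\end{equation*}
where $0<C_1\leq F(t)\leq C_2$ and $|F^{(l)}(t)|\leq C_2t^{-l}$ for $t\geq1/2$ and $l\leq\lceil(d+3)/2\rceil$. Sobolev splines and thin-plate splines are examples. We will use no information about $\widehat\Phi$ near the origin.

Let $r=\lfloor d/2\rfloor+1$, which is one less than $\lceil(d+3)/2\rceil$. Call $m$ a symbol of order $s$ if it is $C^r$ on $\{\abs\omega>1/2\}$ and satisfies there
\begin{equation*}
 \abs{\partial^\alpha m(\omega)}\leq C_m\abs\omega^{s-\abs\alpha},\qquad \abs\alpha\leq r.
\end{equation*}
The function $(1+\abs\omega^2)^{s/2}$ is a symbol of order $s$, and orders add under multiplication. By the chain rule and the lower bound on $F$, both $F(\abs\omega)$ and $1/F(\abs\omega)$ are symbols of order $0$. Thus $\widehat\Phi$ is a symbol of order $-\beta$, and $1/\widehat\Phi$ is a symbol of order $\beta$. This is the only consequence of admissibility that we need.

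\section{Stability}
We begin with the second comparison in \eqref{eq:plan}. The idea is to cut $K$ into pieces whose translates do not overlap. Cutting a function along a grid is the usual way to bound sums of its translates from above, cf.\ \cite{r:jm}. When the cubes are large, the central piece dominates, and the same computation gives a lower bound. For $p=2$ the result is an inequality of the type introduced by Ingham, \cite{r:ingham}.

\begin{lemma}\label{lem:stab}
There is an $M\geq1$, depending only on $d$, such that for all $j\geq1$ with $2^jq_X\geq M$,
\begin{equation*}
 \norm{\mu_j}_{L^p}\asymp 2^{jd/p'}\norm{a}_{\ell_p}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $v=\sum_{\xi\in Y}a_\xi K(\cdot-2^j\xi)$. Since $\mu_j=2^{jd}v(2^j\cdot)$, we must show that $\norm{v}_{L^p}\asymp\norm{a}_{\ell_p}$.

For $L\geq1$, tile $\R^d$ by the cubes $Q_\nu=L\nu+[-L/2,L/2)^d$, $\nu\in\Z^d$. Let $c$ be the integral of $\abs K$ over $[-1/2,1/2)^d$, which is positive because $K(0)>0$. By H\"older's inequality,
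\begin{equation}\label{eq:center}
 c\leq\norm{K}_{L^p(Q_0)}\leq\max\{\norm{K}_{L^1},\norm{K}_{L^\infty}\}.
\end{equation}
We have $\abs{K(x)}\leq C\abs x^{-d-1}$, and $\abs x\geq L\abs\nu/2$ on $Q_\nu$. Therefore
\begin{equation}\label{eq:tail}
 \sum_{\nu\neq0}\norm{K}_{L^p(Q_\nu)}\leq C\sum_{\nu\neq0}L^{d/p}(L\abs\nu)^{-d-1}\leq\frac CL.
\end{equation}
Fix $L$ so large that the last quantity is at most $c/2$, and let $M=L\sqrt d$ be the diameter of the cubes.

Now write $v=\sum_\nu v_\nu$, where
\begin{equation*}
 v_\nu=\sum_{\xi\in Y}a_\xi\,(K\mathbf 1_{Q_\nu})(\cdot-2^j\xi).
\end{equation*}
The points $2^j\xi$ are at least $2M$ apart, so the terms of $v_\nu$ have disjoint supports, and $\norm{v_\nu}_{L^p}=\norm{K}_{L^p(Q_\nu)}\norm{a}_{\ell_p}$. By \eqref{eq:center} and \eqref{eq:tail},
\begin{equation*}
 c\norm{a}_{\ell_p}\leq\norm{v_0}_{L^p}\leq C\norm{a}_{\ell_p},\qquad
 \norm{v-v_0}_{L^p}\leq\frac c2\norm{a}_{\ell_p}.
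\end{equation*}
The triangle inequality gives both bounds for $\norm{v}_{L^p}$.
\end{proof}

\section{Band-Limited Pieces}
The first comparison in \eqref{eq:plan} comes from the classical estimate for a multiplier on an annulus, cf.\ \cite[Lemma 2.2]{r:bcd} and \cite[Lemma 6.1.5]{r:bl}. We include its proof.

\begin{lemma}\label{lem:mult}
Let $m$ be a symbol of order $s$, and let $j\geq1$. If $\widehat u$ is a continuous function supported in $2^jA$, then
\begin{equation*}
 \norm{(m\widehat u)^\vee}_{L^p}\leq C_{m,d}\,2^{js}\norm{u}_{L^p}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth $\theta$ that equals $1$ on $A$ and is supported in $\{1/3\leq\abs\omega\leq3\}$, and set $b(\omega)=2^{-js}\theta(\omega)m(2^j\omega)$. On the support of $\theta$ we have $|2^j\omega|>1/2$. So $b$ is $C^r$, and its derivatives of order at most $r$ are bounded independently of $j$. Since $2r>d$, the Cauchy--Schwarz inequality and Plancherel's theorem give
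\begin{equation*}
 \norm{b^\vee}_{L^1}\leq C\,\big\|(1+\abs\cdot^2)^{r/2}b^\vee\big\|_{L^2}
 \leq C\sum_{\abs\alpha\leq r}\norm{\partial^\alpha b}_{L^2}\leq C_{m,d}.
\end{equation*}
Now $m\widehat u=2^{js}b(2^{-j}\cdot)\widehat u$. Hence $(m\widehat u)^\vee$ is the convolution of $u$ with $2^{js}2^{jd}b^\vee(2^j\cdot)$, whose $L^1$ norm is $2^{js}\norm{b^\vee}_{L^1}$. Young's inequality completes the proof.
\end{proof}

Together, the two lemmas determine the size of every high-frequency piece of a network.

\begin{proposition}\label{pr:pieces}
Let $\Phi$ be admissible of order $\beta$, and let $g$ be given by \eqref{eq:g}. For all $j\geq1$ with $2^jq_X\geq M$,
\begin{equation*}
 \norm{g_j}_{L^p}\asymp 2^{-j(\beta-d/p')}\norm{a}_{\ell_p}.
\end{equation*}
\end{proposition}

\begin{proof}
We have $\widehat g_j=\widehat\Phi\,\widehat\mu_j$ and $\widehat\mu_j=(1/\widehat\Phi)\,\widehat g_j$, and both are continuous functions supported in $2^jA\subset\{\abs\omega\geq1\}$. Lemma \ref{lem:mult}, applied to the symbols $\widehat\Phi$ and $1/\widehat\Phi$, gives $\norm{g_j}_{L^p}\asymp2^{-j\beta}\norm{\mu_j}_{L^p}$. Now apply Lemma \ref{lem:stab}.
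\end{proof}

\section{Bernstein Inequalities and Inverse Theorems}
It remains to add up the pieces.

\begin{theorem}\label{thm:BI}
Suppose that $\Phi$ is admissible of order $\beta$, $0<q_X<1$, $1\leq p\leq\infty$, and $0\leq k<\beta-d/p'$. Then every $g\in S_X(\Phi)$ satisfies
\begin{equation*}
 \norm{g}_{L^{k,p}}\leq C_{\Phi,d,k,p}\,q_X^{-k}\norm{g}_{L^p}.
\end{equation*}
If $k<\beta-d$, the inequality holds for all $p$ with a constant independent of $p$.
\end{theorem}

\begin{proof}
We may assume that $k>0$ and $g\in L^p$. Put $\gamma=\beta-d/p'$, and let $J$ be the least integer with $2^Jq_X\geq M$. Then $J\geq1$ and $2^J<2M/q_X$. For $j\geq J$, Proposition \ref{pr:pieces} at the indices $j$ and $J$, followed by \eqref{eq:LP}, gives
\begin{equation*}
 \norm{g_j}_{L^p}\leq C2^{-(j-J)\gamma}\norm{g_J}_{L^p}\leq C2^{-(j-J)\gamma}\norm{g}_{L^p}.
\end{equation*}
For $j<J$ we use only the bound $\norm{g_j}_{L^p}\leq C\norm{g}_{L^p}$ from \eqref{eq:LP}.

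Lemma \ref{lem:mult} with $m=(1+\abs\cdot^2)^{k/2}$ shows that $\norm{g_j}_{L^{k,p}}\leq C2^{jk}\norm{g_j}_{L^p}$ for $j\geq1$. Also $\norm{g_0}_{L^{k,p}}=\|(\Lambda^kK_0)*g\|_{L^p}\leq C\norm{g}_{L^p}$, since $\Lambda^kK_0\in\mathcal S$. By \eqref{eq:series},
\begin{equation*}
 \norm{g}_{L^{k,p}}\leq C2^{Jk}\bigg(\sum_{0\leq j<J}2^{-(J-j)k}+\sum_{j\geq J}2^{-(j-J)(\gamma-k)}\bigg)\norm{g}_{L^p}.
\end{equation*}
Both sums are bounded independently of $J$ because $0<k<\gamma$, and $2^{Jk}\leq Cq_X^{-k}$. The constant depends on $p$ only through the second sum, and $\gamma-k\geq\beta-d-k$. This gives the last assertion.
\end{proof}

The upper limit for $k$ cannot be raised. Indeed, if $g\in L^{k,p}$, then Lemma \ref{lem:mult} and \eqref{eq:LP} give $\norm{g_j}_{L^p}\leq C2^{-jk}\norm{g}_{L^{k,p}}$ for $j\geq1$. By Proposition \ref{pr:pieces}, either $a=0$ or $k\leq\beta-d/p'$.

The notation of \cite{r:ward} suppresses the dependence of the constant on $k$. This is harmless for integer $k$, which takes finitely many values. For real $k$ the dependence is unavoidable, since the Sobolev spline has $\norm{\Phi}_{L^{k,\infty}}=(2\pi)^{-d}\int(1+\abs\omega^2)^{(k-\beta)/2}d\omega$, which tends to infinity as $k\uparrow\beta-d$.

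The inverse theorem now follows by Bernstein's telescoping argument, as it does in \cite{r:ward}.

\begin{theorem}\label{thm:inv}
Let $\Phi$ be admissible of order $\beta$. Let $X_1\subset X_2\subset\cdots$ be subsets of $\R^d$ whose fill distances $h_n$ and separation radii $q_n$ satisfy $0<h_n,q_n<2^{-n}$, $h_n\leq\rho q_n$, and
\begin{equation}\label{eq:consec}
 h_n\leq\lambda h_{n+1},
\end{equation}
for some constants $\rho$ and $\lambda$. Suppose that $1\leq p\leq\infty$, $f\in L^p$, and that for some $c_f,l>0$ and all $n$,
\begin{equation*}
 \inf_{g\in S_{X_n}(\Phi)}\norm{f-g}_{L^p}\leq c_fh_n^l.
\end{equation*}
Then $f\in L^{k,p}$ whenever $0\leq k<\min\{\beta-d/p',l\}$.
\end{theorem}

\begin{proof}
Choose $f_n\in S_{X_n}(\Phi)$ with $\norm{f-f_n}_{L^p}\leq2c_fh_n^l$. The difference $f_{n+1}-f_n$ belongs to $S_{X_{n+1}}(\Phi)$, and its $L^p$ norm is at most $4c_fh_n^l$ because $h_{n+1}\leq h_n$. Since $q_{n+1}\geq h_n/(\rho\lambda)$, Theorem \ref{thm:BI} gives
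\begin{equation*}
 \norm{f_{n+1}-f_n}_{L^{k,p}}=O(h_n^{l-k})=O(2^{-n(l-k)}).
\end{equation*}
It also gives $f_1\in L^{k,p}$. Now apply \eqref{eq:series} to $f=f_1+\sum_{n\geq1}(f_{n+1}-f_n)$.
\end{proof}

\appendix
\section{Consecutive Fill Distances}
Condition \eqref{eq:consec} is absent from the statement of \cite[Theorem 4.2]{r:ward}, although the bound given there for $h_{n+1}^{-k}h_n^l$ needs a condition of this kind. The following example, which is not used above, shows that it cannot simply be omitted.

Take $d=1$, $p=\infty$, and the thin-plate spline $\Phi(x)=\abs x^3$, which is admissible of order $4$. The cubic B-spline
\begin{equation*}
 B(x)=\frac1{12}\sum_{i=-2}^{2}(-1)^i\binom{4}{i+2}\abs{x-i}^3
\end{equation*}
vanishes for $\abs x\geq2$ and satisfies $0\leq B\leq B(0)=2/3$. Let $t_n=2^{-n!}$ and $X_n=t_n\Z$. These sets are nested, $h_n=q_n=t_n/2<2^{-n}$, and $B(\cdot/t_n)\in S_{X_n}(\Phi)$ by homogeneity. Given a positive integer $l$, define the bounded continuous function
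\begin{equation*}
 f=\sum_{i\geq1}t_i^l\,B(\cdot/t_{i+1}).
\end{equation*}
The terms with $i<n$ lie in $S_{X_n}(\Phi)$, and the sum of the others is at most $2t_n^l=2^{l+1}h_n^l$. So every hypothesis of Theorem \ref{thm:inv} holds except \eqref{eq:consec}. On the other hand, each term is largest at the origin, whence
\begin{equation*}
 f(0)-f(2t_{n+1})\geq\tfrac23\,t_n^l=\tfrac23\,t_{n+1}^{\,l/(n+1)}.
\end{equation*}
Thus $f$ is not H\"older continuous of any positive order. For $k>0$, every element of $L^{k,\infty}$ is H\"older continuous of each order less than $\min\{k,1\}$, cf.\ \cite[Chapter V]{r:stein}. Hence $f\notin L^{k,\infty}$ for every $k>0$.

\end{document}
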